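\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Ham}{\ensuremath{\textsc{Ham}}}
\newcommand{\Logic}{\ensuremath{\mathcal{L}}}
\newcommand{\LHam}{\ensuremath{\Logic(Q_{\Ham})}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\pred}[1]{\mathrm{#1}}
\newcommand{\N}{\mathbb{N}}

\title{Random graphs and the Hamiltonicity quantifier:\\ a short proof of arithmetization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Haber and Shelah proved that first order logic with a quantifier for
Hamiltonicity interprets an initial segment of arithmetic, of length
$\Omega(\log\log\log n)$, in the random graph $G(n,p)$ with constant
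$p$. We give a short elementary proof which yields the segment of
length $n$. Three vertices cut the graph into eight cells, and the
degrees into these cells order all the vertices. Two Hamiltonicity
tests, one for cardinalities and one for divisibility, then define
addition and multiplication on this order.
\end{abstract}

\section{Introduction}

\subsection{Motivation and definitions}
This paper concerns the price of making Hamiltonicity expressible in
a language of graphs. Fix a constant $0<p<1$. The random graph
$G(n,p)$ has vertex set $[n]=\{1,\dotsc,n\}$, and its pairs of
vertices are edges independently with probability $p$. An event holds
\emph{asymptotically almost surely} (a.a.s.) if its probability tends
to one as $n\to\infty$. A language obeys the \emph{zero-one law} if
each of its sentences is a.a.s.\ true or a.a.s.\ false.

A strong way to violate this law is to interpret arithmetic. Let
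$\N|_m$ be the structure $([m],<,+,\cdot)$, with addition and
multiplication regarded as ternary relations.\footnote{It makes no
difference whether $0$ is included. A sentence about
$\{0,\dotsc,m\}$ or $\{0,\dotsc,m-1\}$ becomes a sentence about $[m]$
once each quantifier is split into a zero case and a positive case.}

\begin{definition}[\cite{HS}]
Let $\Logic$ be a language of graphs. The pair $(\Logic,G(n,p))$
\emph{can interpret arithmetic for} $f\colon\N\to\N$ if to each first
order sentence $\varphi$ of arithmetic there corresponds a sentence
$\psi_\varphi\in\Logic$ such that a.a.s.
\[ G(n,p)\models\psi_\varphi \iff \N|_{f(n)}\models\varphi . \]
\end{definition}

\subsection{Previous results}
First order logic obeys the zero-one law, by Glebski\u{\i} et al.\
\cite{GKLT} and Fagin \cite{Fagin}, but it cannot express
Hamiltonicity. Blass and Harary \cite{BH} asked for a language that
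can express it and still obeys the law. Dawar and Gr\"adel \cite{DG}
showed that no regular logic does both.

Haber and Shelah \cite{HS} proved that even the weakest
Hamiltonicity quantifier interprets arithmetic, for a function
$f=\Omega(\log\log\log n)$. They use the quantifier to compare
cardinalities, and so to define the set of vertices of a given degree.
For a suitable degree this set has size $\Theta(\log\log n)$, by
Poisson approximation, and it induces a pseudorandom graph. They then
simulate second order logic on a still smaller set, following ideas of
Kaufmann and Shelah \cite{KS}. They also remark, without proof, that
more effort gives a linear $f$. Haber, Hershko, Mirabi and Shelah
\cite{HHMS} later showed that the equicardinality quantifier alone
interprets a segment of arithmetic. That argument also goes through
degree estimates and second order logic on a small definable set.

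Our proof draws on a different line of work. Babai, Erd\H{o}s and
Selkow \cite{BES} and Karp \cite{Karp} labeled the vertices of almost
all graphs canonically by counting neighbors, and Verbitsky and
Zhukovskii \cite{VZ} showed that three walk counts per vertex suffice.
The idea of turning a canonical labeling into a linear order,
definable on almost all graphs by generalized quantifiers, is due to
Hella, Kolaitis and Luosto \cite{HKL}. It is also well known that
order and equicardinality define addition (see, e.g., \cite{Luosto}).
Our test for cardinalities is a variant of the one in \cite{HS}.

\subsection{Semiregular languages and Lindstr\"om quantifiers}
The language $\LHam$ is first order logic over adjacency $\sim$ and
equality, with one more formation rule, a quantifier in the sense of
Lindstr\"om \cite{Lind}. If $\theta(x,y,\bar z)\in\LHam$ is symmetric
and antireflexive in $x,y$, then $Q_{\Ham}xy.\,\theta(x,y,\bar z)$ is
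a formula with free variables $\bar z$. It holds in $G=(V,E)$ when the
graph
\[ \bigl(V,\ \{\{x,y\} \mid G\models\theta(x,y,\bar z)\}\bigr) \]
has a Hamilton cycle. This is the weakest version of the quantifier
in \cite{HS}: the queried graph always has vertex set $V$, and there
is no relativization, no quotient and no use of tuples as vertices.
Any formula $\theta(x,y)$ can be made symmetric and antireflexive by
passing to $x\ne y\wedge(\theta(x,y)\vee\theta(y,x))$, and we do so
tacitly.

A language is \emph{semiregular} if it contains the atomic formulas
and is closed under first order operations and under substitution of
formulas, with parameters, for adjacency. By induction on formulas, a
semiregular language that expresses Hamiltonicity expresses every
formula of $\LHam$.

\subsection{Results}
We prove the main theorem of \cite{HS}, with $n$ in place of
$\Omega(\log\log\log n)$.

\begin{theorem}\label{thm:main}
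For every constant $0<p<1$, the pair $(\LHam,G(n,p))$ can interpret
arithmetic for $f(n)=n$.
\end{theorem}

The sentence $\psi_\varphi$ is obtained explicitly from $\varphi$ and
does not depend on $p$.

\begin{corollary}\label{cor:main}
Let $\Logic$ be a semiregular language that expresses Hamiltonicity,
and let $0<p<1$ be constant. Then $(\Logic,G(n,p))$ can interpret
arithmetic for $f(n)=n$. Moreover, $\Logic$ has a sentence whose
probability does not converge along any infinite arithmetic
progression of values of $n$.
\end{corollary}

In particular, such a language obeys neither the zero-one law nor a
modular limit law of the kind proved by Kolaitis and Kopparty
\cite{KK}.

\subsection{Discussion}
The proof is short for two reasons. First, the order need not be
canonical. All linear orders on $n$ points are isomorphic, so a
sentence may choose parameters, check that they give a linear order,
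and use that order. Parameters let us count neighbors in sets that are
fixed before the relevant edges are exposed. The only probabilistic
tools needed are then the law of large numbers and the size of the
largest binomial probability.

Second, the quantifier does more than count: on an ordered set it
also tests divisibility. This replaces the coding of second order
logic, which is what confines the earlier proofs to a small set.
Because of this second use of Hamiltonicity, we do not recover the
theorem of \cite{HHMS} on equicardinality alone.

\subsection{Notation}
We write $d(x,S)$ for the number of neighbors of the vertex $x$ in the
set $S$. A single vertex counts as a path, and is its own endpoint.
\emph{Definable} means definable with parameters in $\LHam$, by a
formula that does not depend on the graph. Constants in $O(\cdot)$
depend only on $p$.

\section{Hamiltonicity}
We first show that every graph with a separating triple, as defined
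below, interprets $\N|_n$. We then show that $G(n,p)$ a.a.s.\ has such
a triple. Two elementary lemmas on Hamilton cycles are left to
Section~\ref{sec:tech}.

\begin{definition}
Let $\bar u=(u_1,u_2,u_3)$ be vertices of a graph $G=(V,E)$. The eight
\emph{cells} of $\bar u$ are the sets
\[ C_I=\{v\in V \mid v\sim u_i \text{ for } i\in I
   \text{ and } v\not\sim u_i \text{ for } i\notin I\},
   \qquad I\subseteq\{1,2,3\}, \]
listed in some fixed order. The \emph{profile} of a vertex $x$ is the
vector $(d(x,C_I))_I$. The triple $\bar u$ is \emph{separating} if no
two vertices have the same profile.
\end{definition}

The quantifier will be applied only to the following two kinds of
graphs.

\begin{definition}\label{def:graphs} {\ }
\begin{enumerate}
\item For disjoint $A,B\subseteq V$, the graph $H(A,B)$ on $V$
consists of a clique on $V\setminus A$ and all the edges between $A$
and $B$.
\item For $a,c\in[n]$, the graph $F(a,c)$ on $[n]$ consists of the
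edges $\{x,x+a\}$ with $x+a\le c$ and, if $a\neq c$, the edge
$\{a,c\}$. The graph $D(a,c)$ is obtained from $F(a,c)$ by joining
every two vertices that have degree at most one in $F(a,c)$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:arith}
For every sentence $\varphi$ of arithmetic there is a sentence
$\psi_\varphi\in\LHam$ such that every graph $G$ with $n\ge3$ vertices
and a separating triple satisfies
\[ G\models\psi_\varphi \iff \N|_n\models\varphi . \]
\end{lemma}

\begin{proof}
\emph{Cardinalities.} For disjoint sets $A,B$, Lemma~\ref{lem:count}
below says that
\[ |A|<|B| \iff H(A,B)\text{ is Hamiltonian and }H(B,A)\text{ is not}. \]
If $A$ and $B$ are definable, so are these two graphs, and hence
$|A|<|B|$ is expressible. For definable sets that intersect, compare
$A\setminus B$ with $B\setminus A$. Thus $|A|<|B|$ and $|A|=|B|$ are
expressible for all definable $A,B$.

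\emph{Order.} Each entry $d(x,C_I)$ of a profile is the size of a set
definable from $x$ and $\bar u$. So a formula $x<_{\bar u}y$ says that
the profile of $x$ lexicographically precedes the profile of $y$. The
formula
\[ \pred{Sep}(\bar u) := \forall x,y.\,
   [x=y\vee x<_{\bar u}y\vee y<_{\bar u}x] \]
holds exactly when $\bar u$ is separating, and then $<_{\bar u}$ is a
linear order on $V$. Fix such a triple and identify $(V,<_{\bar u})$
with $([n],<)$. The formulas below all have $\bar u$ as parameters.

\emph{Addition.} The relation $a+b=c$ is defined by
\[ \pred{Add}(a,b,c) := \bigl[\,|\{z\mid a<z\le c\}|=|\{z\mid z\le b\}|\,\bigr]. \]

\emph{Multiplication.} The edges of $F(a,c)$ are defined by
\[ (\pred{Add}(x,a,y)\wedge y\le c)\vee(x=a\wedge y=c). \]
Having degree at most one is a first order condition, so $D(a,c)$ is
definable too. By Lemma~\ref{lem:div} below, $a$ divides $c$ if and
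only if
\[ a=1,\quad c=a,\quad c=a+a,\quad\text{or}\quad
   D(a,c)\text{ is not Hamiltonian}. \]
This is a formula $\pred{Div}(a,c)$ of $\LHam$. Now $a\cdot b=c$ says
that $c$ is the $b$-th multiple of $a$, so it is defined by
\begin{align*}
\pred{Mult}(a,b,c) := {}&\pred{Div}(a,c)\ \wedge\\
 &\bigl[\,|\{z\mid z\le c\wedge\pred{Div}(a,z)\}|=|\{z\mid z\le b\}|\,\bigr].
\end{align*}

Let $\varphi^*(\bar u)$ result from $\varphi$ by replacing order,
addition and multiplication with $<_{\bar u}$, $\pred{Add}$ and
$\pred{Mult}$. For \emph{every} separating triple these formulas
define a copy of $\N|_n$ on $V$. Hence
\[ \psi_\varphi := \exists\bar u.\,[\pred{Sep}(\bar u)\wedge\varphi^*(\bar u)] \]
is as required.
\end{proof}

For the probabilistic step we need one standard estimate. It follows
from Stirling's formula applied at the mode (see
\cite[Chapter VII]{Feller}).

\begin{fact}\label{fact:bin}
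For constant $0<p<1$ one has $\max_k\Pr[\Bin(m,p)=k]=O(m^{-1/2})$.
\end{fact}

\begin{lemma}\label{lem:sep}
For constant $0<p<1$, the triple $(1,2,3)$ is a.a.s.\ separating in
$G(n,p)$.
\end{lemma}

\begin{proof}
Expose all pairs that meet $U=\{1,2,3\}$. This determines the cells.
The vertices outside $U$ fall into $C_I$ independently, each with
probability $p^{|I|}(1-p)^{3-|I|}$. By the law of large numbers,
a.a.s.\ every cell has at least $\delta n$ vertices, where
$\delta=\frac12\min(p,1-p)^3$. Condition on any outcome with this
property.

Distinct $i,j\in U$ have different profiles, since
$d(i,C_{\{i\}})=|C_{\{i\}}|>0$ while $d(j,C_{\{i\}})=0$. Any other
pair of distinct vertices can be written as $x,y$ with $x\notin U$.
Put $W=[n]\setminus(U\cup\{x,y\})$, and expose all remaining pairs
except those joining $x$ to $W$. The profile of $y$ is now known. Each
entry $d(x,C_I)$ of the profile of $x$ is a known number plus
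$d(x,C_I\cap W)$. The cells are disjoint, so the eight variables
$d(x,C_I\cap W)$ are independent, and each is binomial with at least
$\delta n-5$ trials and success probability $p$. For the two profiles
to agree, each of these variables must take one prescribed value. By
Fact~\ref{fact:bin} this has probability
\[ O\bigl((n^{-1/2})^8\bigr)=O(n^{-4}). \]
A union bound over the fewer than $n^2$ pairs finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:sep}, a.a.s.\ $G(n,p)$ has a separating triple. In
that event Lemma~\ref{lem:arith} gives
$G(n,p)\models\psi_\varphi\iff\N|_n\models\varphi$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The first claim holds because $\Logic$ expresses every sentence of
$\LHam$. For the second, let $\varphi$ say that the largest number
having a square is even. Then $\N|_n\models\varphi$ exactly when
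$\lfloor\sqrt n\rfloor$ is even. An infinite arithmetic progression
meets the interval $[k^2,(k+1)^2)$ for every large $k$. So along it
the probability of $\psi_\varphi$ has both $0$ and $1$ as limit
points.
\end{proof}

\subsection{Two technical lemmas}\label{sec:tech}
It remains to check the two tests. The graphs are those of
Definition~\ref{def:graphs}.

\begin{lemma}\label{lem:count}
Let $|V|\ge3$ and let $A,B\subseteq V$ be disjoint. Then $|A|<|B|$ if
and only if $H(A,B)$ is Hamiltonian and $H(B,A)$ is not.
\end{lemma}

\begin{proof}
If $|A|>|B|$ then $H(A,B)$ is not Hamiltonian, because along a
Hamilton cycle the vertices of $A$ would have distinct successors, all
in $B$. If $|A|=|B|$ then the two graphs are isomorphic, so the
condition fails again.

Suppose that $|A|<|B|$. The first case shows that $H(B,A)$ is not
Hamiltonian. Write $A=\{a_1,\dotsc,a_k\}$ and pick distinct
$b_0,\dotsc,b_k\in B$. The path $b_0a_1b_1\dotsb a_kb_k$ covers $A$,
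and its endpoints lie in the clique $V\setminus A$. Passing through
the unused vertices of this clique closes it to a Hamilton cycle of
$H(A,B)$.
\end{proof}

\begin{lemma}\label{lem:div}
Let $n\ge3$ and $a,c\in[n]$. Then $a$ divides $c$ if and only if
$a=1$, or $c\in\{a,2a\}$, or $D(a,c)$ is not Hamiltonian.
\end{lemma}

\begin{proof}
The edges $\{x,x+a\}$ with $x+a\le c$ split $[n]$ into disjoint paths,
each lying within a residue class modulo $a$. Both $a$ and $c$ are
endpoints of their paths.

If $a$ does not divide $c$, then $a\ne1$ and $c\notin\{a,2a\}$. The
edge $\{a,c\}$ joins endpoints of two different paths, so $F(a,c)$ is
still a disjoint union of paths. Their endpoints form a clique in
$D(a,c)$, and traversing the paths one after another gives a Hamilton
cycle.

If $a$ divides $c$, we may assume that $a\ge2$ and $c\ge3a$. Then
$a,2a,\dotsc,c$ form a cycle that is a component of $F(a,c)$. Its
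vertices have degree two, so it is also a component of $D(a,c)$. It
misses the vertex $1$, and therefore $D(a,c)$ is not Hamiltonian.
\end{proof}

\end{document}
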